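# Exact Bounds for the Normalization of Classical Proofs and Refutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barenbaum and Freund proved that $\lambda^{\mathrm{PRK}}$, their calculus of proofs and refutations for classical propositional logic, is strongly normalizing. We determine how long its reductions can be. For terms of size $n$ whose types nest at most $d$ negations, the maximal length is the $(d+1)$-fold iterate of the tower function at $\Theta(n)$. For arbitrary types it is the $\Theta(n)$-fold iterate. The latter upper bound also holds for simple types with arbitrary positive recursive equations. Convertibility is complete for the corresponding time class at each $d$, and $\mathbf F_4$-complete in general. Derivability is only coNP-complete, because Kripke models with three worlds suffice.

## 1. Introduction

Under the propositions-as-types correspondence, a normalization theorem says that every proof is a terminating program. It does not say how long the program runs. For the simply typed $\lambda$-calculus this is well understood. The longest reductions are towers of exponentials [5, 6], and convertibility is TOWER-complete [7, 8]. Tower bounds persist when classical logic is added by way of the $\lambda\mu$-calculus [9].

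The calculus $\lambda^{\mathrm{PRK}}$ of Barenbaum and Freund [1] reaches classical logic by another route. It has strong proofs and refutations, $A^+$ and $A^-$, and classical ones, $A^\oplus$ and $A^\ominus$, which satisfy the recursive equations
$$A^\oplus\cong A^\ominus\to A^+,\qquad A^\ominus\cong A^\oplus\to A^-.$$
Strong normalization is derived in [1] from Mendler's theorem on System F with recursive types [3], and is extended to second order in [2] by reducibility. For simple types with positive recursive equations, David and Nour [4] give a proof within Peano arithmetic. None of these proofs comes with a bound, and we know of no earlier primitive recursive one.

**Iterated Towers.** Let
$$\mathrm{tow}(0)=1,\qquad \mathrm{tow}(n+1)=2^{\mathrm{tow}(n)},\qquad \mathrm{wow}(n)=\mathrm{tow}^n(1),$$
where $\mathrm{tow}^n$ is the $n$-fold iterate. We strengthen the normalization theorem of [1] as follows. The constants hidden in $\Theta$ do not depend on $d$.

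| Terms | Longest reduction at size $n$ | Convertibility is complete for |
|---|---|---|
| negation depth $\le d$ | $\mathrm{tow}^{d+1}(\Theta(n))$ | time $\mathrm{tow}^{d+1}(\text{elementary})$ |
| all | $\mathrm{wow}(\Theta(n))$ | $\mathbf F_4$ |

The upper bound rests on the fact that a term of size $n$ uses only $n$ unfoldings of its topmost recursive types. Their redexes can therefore be removed in $n$ rounds, each of exponential cost. The resulting term may use a tower of unfoldings of the types below, and so the towers compose. The lower bound shows that this really happens: one more negation turns a loop of length $K$ into a loop of length $\mathrm{tow}(K+1)$, at a constant cost in size.

**Structure of This Paper.** Section 2 (**The Calculus**) fixes notation. Section 3 (**Stratified Recursive Types**) bounds reductions for positive recursive types. Section 4 (**The Upper Bound**) translates $\lambda^{\mathrm{PRK}}$ into that setting. Section 5 (**The Lower Bound**) completes the proof of the main result, Thm. 23. Section 6 (**Decision Problems**) treats convertibility and derivability. Section 7 (**Conclusion**) discusses future and related work.

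## 2. The $\lambda^{\mathrm{PRK}}$-Calculus

In this section we recall the calculus of [1] (Def. 1) and define the quantities to be estimated (Def. 2).

Pure propositions are given by $A::=\alpha\mid A\wedge A\mid A\vee A\mid\neg A$. A *type* $P$ is *strong* ($A^+,A^-$) or *classical* ($A^\oplus,A^\ominus$). The types $A^+,A^\oplus$ have positive sign, and the other two have negative sign. The *opposite* $P^\sim$ is $P$ with its sign flipped. For classical $P$, we write $P^\circ$ for the strong type with the same proposition and sign.

We group the non-atomic strong types into products and sums.

| Product | Components | Opposite sum | Components |
|---|---|---|---|
| $(A\wedge B)^+$ | $A^\oplus,B^\oplus$ | $(A\wedge B)^-$ | $A^\ominus,B^\ominus$ |
| $(A\vee B)^-$ | $A^\ominus,B^\ominus$ | $(A\vee B)^+$ | $A^\oplus,B^\oplus$ |
| $(\neg A)^+$ | $A^\ominus$ | $(\neg A)^-$ | $A^\oplus$ |

**Definition 1 (Terms and reduction).** Terms are built from typed variables as follows.

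- Let $P$ be a product with components $P_1,\dots,P_m$. If $t_i:P_i$ for all $i$, then $\langle t_1,\dots,t_m\rangle:P$. If $t:P$, then $\pi_it:P_i$.
- Let $P$ be a sum with components $P_1,\dots,P_m$. If $t:P_i$, then $\mathsf{in}_it:P$. If $t:P$ and all $s_i:Q$, then $\delta\,t\,[x_1.s_1]\dots[x_m.s_m]:Q$, where $x_i:P_i$.
- Let $P$ be classical. If $x:P^\sim$ and $t:P^\circ$, then $\mathsf{IC}_x.t:P$. If $t:P$ and $s:P^\sim$, then $t\bullet s:P^\circ$.
- If $P$ is strong, $t:P$ and $s:P^\sim$, then $t\bowtie_Qs:Q$ for any $Q$.

Reduction is the contextual closure of
$$\begin{aligned}
\pi_i\langle\vec t\,\rangle&\to t_i, &\delta(\mathsf{in}_it)[x_1.s_1]\dots[x_m.s_m]&\to s_i[x_i:=t],\\
(\mathsf{IC}_x.t)\bullet s&\to t[x:=s], &\langle\vec t\,\rangle\bowtie\mathsf{in}_is&\to(t_i\bullet s)\bowtie(s\bullet t_i),\\
&&\mathsf{in}_is\bowtie\langle\vec t\,\rangle&\to(s\bullet t_i)\bowtie(t_i\bullet s).
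\end{aligned}$$

For $m=1$ we allow $\delta$ only in the form $\delta\,t\,[x.x]$. The four unary constructs are then the $\nu^+,\mu^+,\nu^-,\mu^-$ of [1], so this is the same calculus in different notation. It has subject reduction and is confluent [1]. We write $\simeq$ for convertibility.

**Definition 2 (Measures).** The *size* $|t|$ is the number of nodes of $t$, ignoring types. The *negation depth* $\mathrm{nd}(P)$ is the largest number of nested negations in $P$. The negation depth of a term is the maximum over the types of its subterms. Let $L(n)$ be the supremum of the lengths of reductions from terms of size at most $n$. Let $L_d(n)$ be the same supremum for terms of negation depth at most $d$.

Note that a reduction step at most squares the size of a term.

## 3. Stratified Recursive Types

In this section we work in the pure $\lambda$-calculus and bound its reductions under positive recursive types (Thm. 10). The key step is the labelling lemma (Lem. 7).

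**Definition 3 (Stratified system).** A *stratified system* is a set of types, each with a *rank* in $\mathbb N$ and a *sign*. Some types $\sigma$ are *arrows*, and come with types $\mathrm{dom}\,\sigma$ and $\mathrm{cod}\,\sigma$ such that:

1. neither has larger rank than $\sigma$;
2. if $\mathrm{dom}\,\sigma$ has the rank of $\sigma$, it has the opposite sign;
3. if $\mathrm{cod}\,\sigma$ has the rank of $\sigma$, it has the same sign.

If $t:\sigma$ and $s:\mathrm{dom}\,\sigma$, then $ts:\mathrm{cod}\,\sigma$. If $x:\mathrm{dom}\,\sigma$ and $t:\mathrm{cod}\,\sigma$, then $\lambda x.t$ may be given type $\sigma$, and this choice is recorded in the term. The rank of a term is that of its type.

Finitely many equations $X_i\equiv F_i$ between distinct type variables and simple types are *positive* [3, 4] if $X_i$ occurs only positively in every type congruent to $X_i$.

**Lemma 4.** *Simple types modulo positive equations form a stratified system.*

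*Proof.* This is essentially the decomposition used in [3, 4]. See Appendix A.1. ∎

**Memory.** Following Nederpelt and Klop [11, 12], we prevent erasure by adding terms $t\{s\}$, which have the type of $t$. The rules are
$$(\lambda x.t)\,s\rightsquigarrow t[x:=s]\{s\},\qquad t\{u\}\,s\rightsquigarrow(ts)\{u\}.$$
They are left-linear and non-overlapping, hence confluent [12].

The *core* of a term is what remains after removing its trailing braces. In this section a *redex* is a term $(\lambda x.t)\Lambda\,s$, where $\Lambda$ is a possibly empty list of braces. Its type and rank are those of the abstraction. To *contract* it is to reduce it to $t[x:=s]\{s\}\Lambda$.

**Lemma 5.** *If $t$ has no braces and $t\rightsquigarrow^*u$, where $u$ has no redex, then every $\beta$-reduction from $t$ has length at most $|u|$.*

*Proof.* Neither rule decreases the number of braces, and the first increases it. A $\beta$-reduction of length $k$ lifts to $k$ contractions $t\rightsquigarrow^*t'$, so $t'$ has at least $k$ braces. By confluence, $t'$ and $u$ have a common reduct $u'$, and $k\le|u'|$. The second rule preserves size and creates no redex, so $|u'|=|u|$. ∎

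**Labels.** Fix a rank $r$. Call a term *positive* or *negative* if its type has rank $r$ and that sign, and *inert* if its type has another rank.

**Definition 6 (Labelling).** A labelling assigns a natural number to each variable and to each application node. The *level* of a labelled term is
$$\ell(x^i)=i,\qquad\ell(\lambda x^i.t)=i+1,\qquad\ell((ts)^j)=j,\qquad\ell(t\{s\})=\ell(t).$$
A term $t$ *fits* $k$ if it is inert, or positive with $\ell(t)\le k$, or negative with $\ell(t)\ge k$. The labelling is *correct* if:

- in each abstraction $\lambda x^i.t$ of rank $r$, the body $t$ fits $i$;
- in each application $(ts)^j$ with $t$ of rank $r$, $t$ fits $j+1$ and $s$ fits $j$.

The *degree* of a redex $((\lambda x^i.t)\Lambda\,s)^j$ of rank $r$ is $\min(i,j)$.

**Lemma 7 (Labelling).** *Every term $t$ has a correct labelling in which all applications have labels below $|t|$.*

*Proof.* We prove the following for all $k$, by induction on $t$.

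> Suppose the free variables of $t$ are labelled so that the positive ones fit $k$ and the negative ones fit $k+|t|$. Then this extends to a correct labelling with application labels below $k+|t|$, in which $t$ fits $k+|t|$ if it is positive and fits $k$ if it is negative.

The lemma is the case $k=0$, with negative free variables labelled $|t|$ and the others $0$. The hypothesis on free variables passes from $(t,k)$ to $(u,k')$ whenever $k\le k'$ and $k'+|u|\le k+|t|$. This holds in each use of the IH below. The variable case is immediate.

- *$t=\lambda x.u$.* Label $x$ with $i=k+|u|$ if $t$ is positive or $x$ is negative, and with $i=k$ otherwise. Apply the IH to $(u,k)$. If $t$ is positive, then $u$ is positive or inert, so it fits $i$, and $\ell(t)=k+|t|$. If $t$ is negative, then $i=k$ and $u$ is negative or inert, so it fits $i$, and $\ell(t)>k$.
- *$t=us$ with $u$ positive.* Use the label $j=k+|u|$, and apply the IH to $(u,k)$ and $(s,j)$. Then $u$ fits $j+1$, and $s$, being negative or inert, fits $j$. The term $t$ is positive or inert, and $j<k+|t|$.
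- *$t=us$ with $u$ negative.* Use the label $j=k+|s|$, and apply the IH to $(s,k)$ and $(u,j+1)$. Then $u$ fits $j+1$, and $s$, being positive or inert, fits $j$. The term $t$ is negative or inert, and $j\ge k$.
- *$t=us$ with $u$ inert, or $t=u\{s\}$.* Apply the IH to $(u,k)$ and $(s,k)$. In the first case, use the label $k$. ∎

**Lemma 8 (Contraction).** *In a correctly labelled term, contract a redex of rank $r$ and degree $e$. The result is correctly labelled. Each newly created redex has rank below $r$, or rank $r$ and degree below $e$.*

*Proof.* Let the redex be $((\lambda x^i.t)\Lambda\,s)^j$, of type $\sigma$. If $\sigma$ is positive, then $e=i\le j$, the term $s$ is negative or inert, and $t$ is positive or inert. If $\sigma$ is negative, then $e=j\le i$ and these signs are reversed. In both cases $s$ fits $i$ because it fits $j$, and $t$ fits $j$ because it fits $i$.

Hence $s$ fits every number that $x^i$ fits. So the substitution preserves correctness, and $t[x:=s]$ fits both $i$ and $j$. The contractum therefore fits every number that the redex fitted, and the whole term remains correct.

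Consider a new redex, with label $i'$ on its bound variable and label $j'$ on its application. It arises in one of two ways.

1. Its function part had core $x$, and its abstraction is the core of $s$. Its type is $\mathrm{dom}\,\sigma$.
2. Its function part had the contracted redex as its core, and its abstraction is the core of $t[x:=s]$. Its type is $\mathrm{cod}\,\sigma$.

So its rank is at most $r$. Suppose the rank is $r$.

Let $\sigma$ be positive. In case 1, $x^i$ is negative and fits $j'+1$, so $j'<i$. In case 2, $t[x:=s]$ is positive and fits $i$, so $i'<i$.

Let $\sigma$ be negative. In case 1, $s$ is positive and fits $j$, so $i'<j$. In case 2, the contracted application is negative and fits $j'+1$, so $j'<j$. ∎

**Lemma 9 (Eliminating a rank).** *If all redexes of $t$ have rank at most $r$, then $t\rightsquigarrow^*t'$, where all redexes of $t'$ have rank below $r$ and $2|t'|\le\mathrm{tow}(2|t|)$.*

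*Proof.* Let $n=|t|$ and label $t$ by Lem. 7, so that all degrees are below $n$. For $e=n-1,\dots,0$ in turn, contract the redexes of degree $e$, innermost first. None of them is duplicated, and by Lem. 8 no redex of degree at least $e$ or of rank above $r$ is created.

Let $u^*$ be the result of one such round inside a subterm $u$. If $u=fs$ is contracted, then $|u^*|\le|f^*|\,|s^*|+1$. Otherwise $|u^*|$ is one plus the sum of $|v^*|$ over the immediate subterms $v$. By induction, $|u^*|\le2^{|u|}$.

Since $n\le\mathrm{tow}(n-1)$, the size after $n$ rounds is at most $\mathrm{tow}(2n-1)\le\mathrm{tow}(2n)/2$. ∎

**Theorem 10.** *Let $t$ be a $\lambda$-term of a stratified system whose abstractions have $r$ distinct ranks. Every $\beta$-reduction from $t$ has length at most $\mathrm{tow}^r(2|t|)$, and hence at most $\mathrm{wow}(2|t|)$.*

*Proof.* Each abstraction in a reduct has the type of some abstraction of $t$. So $r$ applications of Lem. 9, in decreasing order of rank, remove all redexes, and Lem. 5 gives the first bound. The second follows from $r\le|t|$ and $2|t|\le\mathrm{wow}(|t|)$. ∎

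## 4. The Upper Bound

In this section we translate $\lambda^{\mathrm{PRK}}$ into a stratified system, in continuation-passing style. The translation of [1] treats $\bowtie$ by recursion on types, so its size depends on the types. To obtain linear size, we let each injection carry the code that confronts its content with an opposite term.

**Definition 11 (Translation of types).** Let $o$ be a type of rank $0$ that is not an arrow. Put $T_P=K_P\to o$, where
$$K_P=\begin{cases}
T_{P^\sim}&P=\alpha^\pm,\\
T_{P_1}\to\dots\to T_{P_m}\to o&P\text{ a product},\\
(H_1\to\dots\to H_m\to o)\to o&P\text{ a sum},\\
(T_{P^\sim}\to T_{P^\circ})\to o&P\text{ classical},
\end{cases}$$
and $H_i=T_{P_i}\to(T_{P_i^\sim}\to o)\to o$.

Each occurrence of an arrow in the equation for $T_P$ is a type of rank $\mathrm{nd}(P)+1$. The outermost one is $T_P$ and has the sign of $P$. The others get their signs from conditions 2 and 3 of Def. 3. We also add an arrow $T_P\to o$ of the same rank and opposite sign.

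This system is stratified. Indeed, $T_{P_i}$ and $T_{P^\circ}$ occur positively in the equation for $T_P$, while $T_{P_i^\sim}$ and $T_{P^\sim}$ occur negatively. This agrees with their signs, except for the component of a negation, which has smaller rank.

**Definition 12 (Translation of terms).** For $t:P$, define $[\![t]\!]:T_P$ by
$$\begin{aligned}
[\![x]\!]&=\lambda k.\,x\,k\\
[\![\langle\vec t\,\rangle]\!]&=\lambda k.\,k\,[\![t_1]\!]\dots[\![t_m]\!]\\
[\![\pi_it]\!]&=\lambda k.\,[\![t]\!]\,(\lambda\vec x.\,x_i\,k)\\
[\![\mathsf{in}_it]\!]&=\lambda k.\,\big(\lambda x.\,k\,(\lambda\vec h.\,h_i\,x\,(\lambda y.\,C(x\bullet y,\,y\bullet x)))\big)\,[\![t]\!]\\
[\![\delta\,t\,[x_1.s_1]\dots[x_m.s_m]]\!]&=\lambda k.\,[\![t]\!]\,\big(\lambda v.\,v\,(\lambda x_1z.[\![s_1]\!]k)\dots(\lambda x_mz.[\![s_m]\!]k)\big)\\
[\![\mathsf{IC}_x.t]\!]&=\lambda k.\,k\,(\lambda x.[\![t]\!])\\
[\![t\bullet s]\!]&=\lambda k.\,[\![t]\!]\,(\lambda f.\,f\,[\![s]\!]\,k)\\
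[\![t\bowtie s]\!]&=\lambda k.\,C(t,s).
\end{aligned}$$
Here $C(t,s)=C(s,t)$ is the following term of type $o$:
$$\begin{cases}[\![t]\!]\,[\![s]\!]&\text{if }t:\alpha^+,\\
[\![t]\!]\,\big(\lambda\vec y.\,[\![s]\!]\,(\lambda v.\,v\,(\lambda xz.\,z\,y_1)\dots(\lambda xz.\,z\,y_m))\big)&\text{if $t$ has product type.}\end{cases}$$

The term $C(x\bullet y,y\bullet x)$ uses only the clauses for variables and $\bullet$, so it is well defined and has bounded size. Every immediate subterm is translated exactly once. Hence $|[\![t]\!]|\le c_0|t|$ for an absolute constant $c_0$.

**Lemma 13 (Simulation).** *If $t\to t'$, then $[\![t]\!]\to_\beta^+[\![t']\!]$.*

*Proof.* Every translation is an abstraction, so $\lambda k.[\![s]\!]k\to_\beta[\![s]\!]$. By induction on $t$, this gives
$$[\![t]\!][x:=[\![s]\!]]\to_\beta^*[\![t[x:=s]]\!],$$
and likewise for $C$. It suffices to treat steps at the root. For the three elimination rules,
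$$\begin{aligned}
[\![\pi_i\langle\vec t\,\rangle]\!]&\to_\beta^+\lambda k.\,[\![t_i]\!]\,k,\\
[\![\delta(\mathsf{in}_it)[x_1.s_1]\dots]\!]&\to_\beta^+\lambda k.\,[\![s_i]\!][x_i:=[\![t]\!]]\,k,\\
[\![(\mathsf{IC}_x.t)\bullet s]\!]&\to_\beta^+\lambda k.\,[\![t]\!][x:=[\![s]\!]]\,k,
\end{aligned}$$
and the two facts above finish these cases.

In $C(\langle\vec t\,\rangle,\mathsf{in}_is)$, the tuple binds $y_i$ to $[\![t_i]\!]$. The injection then selects branch $i$ and binds $z$ to the code it carries. Thus
$$C(\langle\vec t\,\rangle,\mathsf{in}_is)\to_\beta^+C(x\bullet y,y\bullet x)[x:=[\![s]\!],\,y:=[\![t_i]\!]]\to_\beta^*C(s\bullet t_i,\,t_i\bullet s).$$
As $C$ is symmetric, this covers both rules for $\bowtie$. ∎

**Proposition 14.** $L_d(n)\le\mathrm{tow}^{d+1}(2c_0n)$ *and* $L(n)\le\mathrm{wow}(2c_0n)$.

*Proof.* If $t$ has negation depth at most $d$, the abstractions of $[\![t]\!]$ have ranks in $\{1,\dots,d+1\}$. Apply Lem. 13 and Thm. 10. ∎

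## 5. The Lower Bound

In this section we interpret simple types of arbitrary height in a single pair $A^\oplus,A^\ominus$ (Lem. 20). We use this to lengthen loops by a tower (Lem. 21), and then iterate the construction (Lem. 22).

Fix variables $a:\alpha^+$ and $b,g:\alpha^-$. The term $a\bowtie_Pb$, written $*$, serves as a dummy of any type $P$. An *operator* from one list of types to another is a tuple of terms with distinguished input variables. It is applied by substitution.

**Storage.** A type $P$ *stores* a list $\vec R$ if there are operators $\mathsf{pack}$ from $\vec R$ to $P$ and $\mathsf{get}$ from $P$ to $\vec R$ with $\mathsf{get}(\mathsf{pack}(e))\simeq e$ for all $e$. Storage composes, and we have three basic instances:

- A classical $P$ stores $P^\circ$, by $\mathsf{IC}_{\_}.t$ and $t\bullet *$.
- A product stores the list of its components. Padding with $*$, it also stores any one of them.
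- A sum stores any one of its components, by $\mathsf{in}_i$ and a $\delta$ whose other branch, if any, is $*$.

**Definition 15 (Frame).** A *frame* consists of:

- a list $\vec R$ of at most three types, whose tuples of terms are called *results*;
- an equivalence relation $\approx$ on results that contains $\simeq$;
- propositions $G,H$ such that $G^\oplus$ and $H^\ominus$ store $\vec R$, with $\approx$ in place of $\simeq$.

**Example 16.** We use three frames. In all of them, $\mathsf{pack}$ and $\mathsf{get}$ have size below an absolute constant.

1. *The exact frame* on a list $\vec R$ of classical types. Here $\approx$ is $\simeq$. Let $(G_i,H_i)$ be $(E,\neg E)$ if $R_i=E^\oplus$, and $(\neg E,E)$ if $R_i=E^\ominus$. Both $G_i^\oplus$ and $H_i^\ominus$ store $R_i$, so we may take $G=\bigwedge_iG_i$ and $H=\bigvee_iH_i$. The negation depth grows by one.
2. *The counting frame.* Results have type $\alpha^+$, and $e\approx e'$ means that their normal forms have equally many occurrences of $g$. Take $G=H=\alpha$. We pass to $\alpha^-$ by $e\mapsto e\bowtie b$ and back by $e\mapsto a\bowtie e$, which preserves the count.
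3. *The Boolean frame.* Results have type $(\alpha\vee\alpha)^+$. There are three classes, according to whether the normal form starts with $\mathsf{in}_1$, with $\mathsf{in}_2$, or with neither. Take $G=\alpha\vee\alpha$ and $H=\alpha\wedge\alpha$. We pass between the sums $G^+$ and $H^-$ by $e\mapsto\delta\,e\,[\_.\mathsf{in}_1*][\_.\mathsf{in}_2*]$.

The last two frames use no negation.

**Objects and Functions.** Fix a frame, and put
$$A=(G\wedge G)\wedge(H\vee H),\qquad B=A\wedge A.$$
Then $A^+$ stores $(G^\oplus,G^\oplus)$ and $A^-$ stores $(H^\ominus,H^\ominus)$. So each of them has operators with $\mathsf{get}_i(\mathsf{pack}(e_1,e_2))\approx e_i$ for results $e_1,e_2$.

Call the terms of type $A^\oplus$ and $A^\ominus$ positive and negative *objects*. For objects $u,v$ of opposite signs, define
$$[x.\,e_1,e_2]=\mathsf{IC}_x.\,\mathsf{pack}(e_1,e_2),\qquad u.i(v)=\mathsf{get}_i(u\bullet v).$$
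The first is an object and the second is a result. They satisfy
$$[x.\,e_1,e_2].i(v)\approx e_i[x:=v].\tag{1}$$
An omitted $e_2$ is a tuple of dummies. We encode functions and calls by
$$\mathsf{fun}\,x.\,e=[w.\,w.1([x.e])],\qquad\mathsf{ret}\,u=w.2(u),\qquad(y\leftarrow f\cdot v;\,e)=f.1([y.\,y.1(v),\,e]).$$
Here $\mathsf{ret}$ refers to the $w$ of the nearest enclosing $\mathsf{fun}$, and $y$ is not free in $v$. A function takes arguments of the opposite sign and returns objects of its own sign. Write $f\cdot v\Downarrow u$ if $(y\leftarrow f\cdot v;e)\approx e[y:=u]$ for every $e$.

**Lemma 17 (Calls).** *We have $(y\leftarrow(\mathsf{fun}\,x.e_0)\cdot v;\,e)\approx e_0[w:=W][x:=v]$, for an object $W$ such that $W.2(u)\approx e[y:=u]$ for all $u$.*

*Proof.* Take $W=[y.\,y.1(v),e]$ and $e_1=e_0[w:=W]$. By (1),
$$(\mathsf{fun}\,x.e_0).1(W)\approx W.1([x.e_1])\approx[x.e_1].1(v)\approx e_1[x:=v].$$
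The property of $W$ is also an instance of (1). ∎

So a function body is executed from left to right. A call that returns is replaced by the substitution of its value, and reaching $\mathsf{ret}\,u$ shows that the function returns $u$. Each such step rewrites a whole result, so $\approx$ need not be a congruence.

**Interpreting Simple Types.** Fix a result $z$ and an operator $F$ on results that respects $\approx$. Simple types $\sigma::=o\mid\sigma\to\sigma$ denote the full function hierarchy over $\mathbb N$. Their *height* is given by $h(o)=0$ and $h(\sigma\to\tau)=1+\max(h(\sigma),h(\tau))$.

**Definition 18 (Realizability).** For an object $f$ of either sign:

- $f\Vdash_om$ if $(y\leftarrow f\cdot v;e)\approx F^m(z)$ for all $v,e$;
- $f\Vdash_{\sigma\to\tau}\varphi$ if, whenever $v\Vdash_\sigma\xi$ and $v$ has the opposite sign, there is $u$ with $f\cdot v\Downarrow u$ and $u\Vdash_\tau\varphi(\xi)$.

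These relations are invariant under $\simeq$. Put $\mathsf{force}\,f=(y\leftarrow f\cdot *;\,*)$. By Lem. 17, the positive objects
$$\mathsf{zero}=\mathsf{fun}\,x.\,z,\qquad\mathsf{succ}=\mathsf{fun}\,x.\,\mathsf{ret}\,(\mathsf{fun}\,x'.\,F(\mathsf{force}\,x))$$
realize $0$ and the successor function.

To compose functions we must be able to change the sign of an object. The types $B^+,B^\oplus$ store $A^\oplus$, and $B^-,B^\ominus$ store $A^\ominus$. For a variable $x$ and an object $u$ of opposite signs, use these storage operators to define
$$\lceil x.u\rceil=\mathsf{IC}_y.\,\mathsf{pack}(u[x:=\mathsf{get}\,y]),\qquad\gamma\langle v\rangle=\mathsf{get}(\gamma\bullet\mathsf{pack}\,v).$$
Then $\lceil x.u\rceil\langle v\rangle\simeq u[x:=v]$. Thus a term $p:B^\oplus$ acts as a *coercion* from negative to positive objects, and a term $q:B^\ominus$ as a coercion in the other direction.

A coercion $\gamma$ is *$k$-faithful* if $f\Vdash_\sigma\varphi$ implies $\gamma\langle f\rangle\Vdash_\sigma\varphi$ whenever $h(\sigma)<k$. The dummy $*$ is $0$-faithful. Define
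$$\mathsf{up}(\gamma)=\big\lceil f.\ \mathsf{fun}\,x.\,(y\leftarrow f\cdot\gamma\langle x\rangle;\ \mathsf{ret}\,\gamma\langle y\rangle)\big\rceil.$$

**Lemma 19.** *If $\gamma$ is $k$-faithful, then $\mathsf{up}(\gamma)$ is $(k+1)$-faithful.*

*Proof.* Every call of $\mathsf{up}(\gamma)\langle f\rangle$ is $\approx$ a call of $f$, which settles the type $o$. Let $f\Vdash_{\sigma\to\tau}\varphi$ with $h(\sigma),h(\tau)<k$, and let $v\Vdash_\sigma\xi$ have the sign of $f$. Then $\gamma\langle v\rangle\Vdash_\sigma\xi$, so $f\cdot\gamma\langle v\rangle\Downarrow u$ for some $u\Vdash_\tau\varphi(\xi)$. Hence $\mathsf{up}(\gamma)\langle f\rangle\cdot v\Downarrow\gamma\langle u\rangle$, and $\gamma\langle u\rangle\Vdash_\tau\varphi(\xi)$. ∎

Given coercions $p,q$, we turn each untyped $\lambda$-term $M$ into a positive object:
$$\begin{aligned}
\lfloor x\rfloor&=x,\\
\lfloor\lambda x.M\rfloor&=\mathsf{fun}\,x'.\ \mathsf{ret}\,\lfloor M\rfloor[x:=p\langle x'\rangle],\\
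\lfloor MN\rfloor&=\mathsf{fun}\,x.\,(f\leftarrow\lfloor M\rfloor\cdot q\langle\lfloor N\rfloor\rangle;\ y\leftarrow f\cdot x;\ \mathsf{ret}\,y).
\end{aligned}$$
An object written inside $\lfloor\cdot\rfloor$ stands for a variable that is replaced by it afterwards.

**Lemma 20 (Interpretation).** *Let $p,q$ be $k$-faithful, and let $\vec x:\vec\sigma\vdash M:\tau$ have a derivation whose types have height below $k$. If the $v_i\Vdash_{\sigma_i}\xi_i$ are positive objects, then $\lfloor M\rfloor[\vec x:=\vec v]$ realizes the value of $M$ at $\vec\xi$.*

*Proof.* By induction on the derivation. The variable case is the hypothesis.

For an abstraction, let $v\Vdash_\sigma\xi$ be a negative argument. Then $p\langle v\rangle\Vdash_\sigma\xi$, and the IH applies to the returned object.

For an application, the IH and the faithfulness of $q$ give $\lfloor M\rfloor\cdot q\langle\lfloor N\rfloor\rangle\Downarrow u$, where $u$ realizes the required value. So a call of $\lfloor MN\rfloor$ on $v$ is $\approx(y\leftarrow u\cdot v;\,W.2(y))$, with $W$ as in Lem. 17. If $u\Vdash_om$, this is $\approx F^m(z)$. At an arrow type, $u\cdot v\Downarrow u'$ implies $\lfloor MN\rfloor\cdot v\Downarrow u'$. ∎

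**Lengthening Loops.** We can now build the coercions and a tower of Church numerals in the same loop.

**Lemma 21 (Amplification).** *Let $\vec S=(B^\oplus,B^\ominus,A^\oplus)$. There are operators $\mathsf{Init}$ from $\vec R$ to $\vec S$, $\mathsf{Step}$ on $\vec S$, and $\mathsf{Run}$ from $\vec S$ to $\vec R$ such that, for all $K$ and $z$,*
$$\mathsf{Run}(\mathsf{Step}^K(\mathsf{Init}(z)))\approx F^{\mathrm{tow}(K+1)}(z).$$
*Their negation depth is at most the larger of those of $A$ and $F$. In the frames of Ex. 16, $\mathsf{Step}$ and $\mathsf{Run}$ have size below an absolute constant, and the size of $\mathsf{Init}$ is bounded in terms of the size of $F$.*

*Proof.* Let $\mathbf 2=\lambda fx.f(fx)$, and define
$$\begin{aligned}
\mathsf{Init}(z)&=\big(\mathsf{up}^5(*),\ \mathsf{up}^5(*),\ \lfloor\lambda u.\,u\ \mathsf{succ}\ \mathsf{zero}\rfloor\big),\\
\mathsf{Step}(p,q,r)&=\big(\mathsf{up}(p),\ \mathsf{up}(q),\ \lfloor\lambda u.\,r\,(u\,\mathbf 2)\rfloor\big),\\
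\mathsf{Run}(p,q,r)&=\mathsf{force}\,\lfloor r\,\mathbf 2\rfloor.
\end{aligned}$$
In $\mathsf{Init}$, the translation $\lfloor\cdot\rfloor$ uses the two coercions $\mathsf{up}^5(*)$. The claims on size and depth hold by construction.

Let $\sigma_0=o$ and $\sigma_{k+1}=\sigma_k\to\sigma_k$. The *numeral* $m$ is the functional $\varphi\mapsto\varphi^m$. We claim that after $k$ steps:

- $p$ and $q$ are $(k+5)$-faithful;
- $r$ realizes, at type $\sigma_{k+2}\to o$, a function that sends each numeral $m$ to $\exp^k(m)$, where $\exp(m)=2^m$.

The first item follows from Lem. 19. The second follows by induction from Lem. 20. Indeed, $\lambda u.r(u\mathbf 2)$ is typed with $u:\sigma_{k+3}$ and heights at most $k+4$, and the numeral $m$ applied to the numeral $2$ is the numeral $2^m$.

After $K$ steps, $\lfloor r\mathbf 2\rfloor$ therefore realizes $\exp^K(2)=\mathrm{tow}(K+1)$. ∎

For $s:E^\oplus$, let $\mathsf{let}\ x=s\ \mathsf{in}\ u$ abbreviate $\delta(\mathsf{in}_1s)[x.u][\_.*]$, formed at the sum $(E\vee E)^+$. For $s:E^\ominus$ use $(E\wedge E)^-$. This term reduces to $u[x:=s]$, has constant overhead, and adds no negation. A *program* is a sequence of instructions $\mathsf{let}\ \vec y=F(\vec x)$, each of which binds fresh variables of classical type.

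Put $m_0(K)=K$ and $m_{d+1}(K)=\mathrm{tow}(m_d(K)+1)$, so that $m_d(K)\ge\mathrm{tow}^d(K)$.

**Lemma 22 (Iteration).** *Let $F$ be an operator of negation depth at most $d_0$ on at most three classical types. For all $d,K$, some program with $K+2d$ instructions and negation depth at most $d_0+d$ computes, from $z$, a tuple convertible to $F^{m_d(K)}(z)$. The size of each instruction is bounded in terms of the size of $F$ alone.*

*Proof.* By induction on $d$. For $d=0$, apply $F$ in $K$ successive instructions. For $d+1$, use Lem. 21 in the exact frame. Apply $\mathsf{Init}$, then the program that the IH gives for $\mathsf{Step}$, and then $\mathsf{Run}$. The operator $\mathsf{Step}$ has negation depth at most $d_0+1$. Its size is below an absolute constant, so the bound on instructions does not grow with $d$. ∎

**Theorem 23 (Exact bounds).** *There is a constant $c$ such that, for all $d\ge0$ and $n\ge c(d+1)$,*
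$$\mathrm{tow}^{d+1}(\lfloor n/c\rfloor)\ \le\ L_d(n)\ \le\ \mathrm{tow}^{d+1}(cn),$$
*and for all $n\ge c$,*
$$\mathrm{wow}(\lfloor n/c\rfloor)\ \le\ L(n)\ \le\ \mathrm{wow}(cn).$$
*The lower bounds are witnessed by terms for which every reduction to normal form is at least that long.*

*Proof.* The upper bounds are Prop. 14.

For the lower bounds, take the counting frame with $z=a$ and $F(e)=e\bowtie_{\alpha^+}g$. This operator adds one to the count, so it respects $\approx$. Lem. 21 gives negation-free operators. Let $t_{d,K}$ apply $\mathsf{Init}$ to $a$, iterate $\mathsf{Step}$ by Lem. 22, and end with $\mathsf{Run}$. This term has negation depth at most $d$ and size at most $c_1(K+d+1)$, for an absolute constant $c_1$. Its normal form contains $m_{d+1}(K)$ occurrences of $g$.

Put $T=\mathrm{tow}^{d+1}(K)$, so that $T\ge K+d+1$. The term $t_{d,K+3}$ has size at most $4c_1T$. Its normal form has size at least $\mathrm{tow}^{d+1}(K+3)\ge\exp^3(T)$. Each step at most squares the size, so reaching the normal form takes at least
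$$2^T-\log_2\log_2(4c_1T)$$
steps. This is at least $T$ once $K\ge K_0$, for an absolute constant $K_0$.

Choose $c\ge c_1(K_0+5)$ and $K=\lfloor n/c\rfloor+K_0$. If $n\ge c(d+1)$, then $|t_{d,K+3}|\le n$, which proves the first lower bound. The second is the case $d+1=\lfloor n/c\rfloor$. ∎

By Lem. 13, the bounds of Thm. 10 are also optimal up to the constant factor in the argument. Moreover, $\lambda^{\mathrm{PRK}}$ has no translation into the simply typed $\lambda$-calculus that maps each step to at least one step and has size growth bounded by a fixed iterate of $\mathrm{tow}$. Otherwise the bounds of [6] would contradict Thm. 23.

## 6. Decision Problems

In this section we classify convertibility (Thm. 25) and derivability (Thm. 26). The second problem was left open in [1].

**Convertibility.** Let $\mathrm{TOWER}_k$ be the class of problems decidable in time $\mathrm{tow}^k(e(n))$ for some elementary $e$. Thus $\mathrm{TOWER}_1$ is TOWER. Schmitz's class $\mathbf F_4$ consists of the problems decidable in time $\mathrm{wow}(\mathrm{tow}^k(n))$ for some $k$. Its reductions may take time bounded by a fixed iterate of $\mathrm{tow}$ [10, Sections 2 and 4].

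**Lemma 24.** *Let $\mathcal M$ be a deterministic two-counter machine with at most $K$ instructions. In time elementary in $K+d$, one can build a term $t$ of negation depth at most $d$ with the following property. If $\mathcal M$, started with empty counters, halts in fewer than $\mathrm{tow}^{d+1}(K)$ steps, then $t\simeq\mathsf{in}_1*$ exactly when $\mathcal M$ accepts.*

*Proof.* See Appendix A.2. ∎

**Theorem 25.** *For each $d\ge0$, convertibility of terms of negation depth at most $d$ is $\mathrm{TOWER}_{d+1}$-complete under elementary reductions. Convertibility of arbitrary terms is $\mathbf F_4$-complete.*

*Proof.* For membership, normalize both terms and compare them. Each step at most squares the size, so the time is elementary in the input size and the number of steps. By Prop. 14 it is $\mathrm{tow}^{d+1}(O(n))$ in the first case and $\mathrm{wow}(O(n))$ in the second.

For hardness, recall that a Turing machine together with an input can be compiled, in elementary time, into a two-counter machine with elementary slowdown [13]. Since $\mathrm{tow}^{d+1}(K+j)\ge\exp^j(\mathrm{tow}^{d+1}(K))$, adding a constant to $K$ absorbs the slowdown. For $\mathrm{TOWER}_{d+1}$, apply Lem. 24 with $K$ a sufficiently large elementary function of the input length. For $\mathbf F_4$, take $d=K$ to be a sufficiently large fixed iterate of $\mathrm{tow}$ at the input length. ∎

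**Derivability.** A Kripke model in the sense of [1] is a poset with monotone sets $\mathcal V_w^+,\mathcal V_w^-$ of propositional variables. For each $w$ and $\alpha$, some $w'\ge w$ must have $\alpha$ in exactly one of its two sets. A world $w$ forces:

- $\alpha^\pm$, if $\alpha\in\mathcal V_w^\pm$;
- a product, if it forces all the components;
- a sum, if it forces some component;
- a classical $P$, if no $w'\ge w$ forces $(P^\circ)^\sim$.

Forcing is monotone, and $\Gamma\vdash P$ is derivable exactly when every world that forces $\Gamma$ forces $P$ [1].

**Theorem 26.** *Every underivable finite sequent has a countermodel with three worlds, and two worlds do not always suffice. Derivability is coNP-complete.*

*Proof.* Call a world *total* if each variable of the sequent lies in exactly one of its two sets. No variable ever lies in both, so every world is below a total one. A total world determines a Boolean valuation, which is shared by all worlds above it. By induction on $A$, it forces each of $A^+,A^\oplus$ exactly when $A$ is true, and each of $A^-,A^\ominus$ exactly when $A$ is false. By monotonicity we obtain:

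(†) A world forces $A^\oplus$ exactly when $A$ is true at all total worlds above it, and $A^\ominus$ exactly when $A$ is false at all of them.

Suppose $w$ forces $\Gamma$ but not $P$. Unless $P$ is $\alpha^\pm$, this failure comes from the failure of at most two classical types. By (†), choose total worlds $u_1,u_2\ge w$ that witness these failures, arbitrarily if no witness is needed.

Form a model with a root and two leaves that copy $w,u_1,u_2$ on the variables of the sequent. Affirm all other variables at the leaves. By (†), each classical type over the variables of the sequent that is forced at $w$ is forced at the root. The same then holds for strong types, so the root forces $\Gamma$. By the choice of $u_1,u_2$, it does not force $P$.

The type $(\alpha\vee\neg\alpha)^+$ is underivable [1]. By (†), it is forced throughout any model with at most two worlds, since the worlds above a given one then form a chain.

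A three-world countermodel can be guessed and checked in polynomial time. Finally, $\vdash A^\oplus$ is derivable exactly when $A$ is a tautology [1], which gives coNP-hardness. ∎

## 7. Conclusion

We have sharpened strong normalization of $\lambda^{\mathrm{PRK}}$ to **matching upper and lower bounds** at every negation depth (Thm. 23). The upper bound comes from a general theorem on **positive recursive types** (Thm. 10). We have also classified **convertibility** (Thm. 25), and sharpened Kripke completeness to an optimal **small model property** (Thm. 26).

**Future Work.** We have not optimized the constant $c$. Our bounds concern the propositional calculus. The labelling argument relies on types being unchanged by reduction, so it does not cover the second-order calculus of [2].

**Related Work.** The calculus, its confluence, its strong normalization and its Kripke semantics are due to Barenbaum and Freund [1, 2]. The closest predecessor of Thm. 10 is the arithmetical normalization proof of David and Nour [4]. The division of mutually recursive types into two signs comes from that paper and from Mendler [3]. Thm. 23 is modelled on Beckmann's exact bounds for simple types [6].

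Several of our tools are standard. The memory calculus is that of Nederpelt and Klop [11, 12]. Elimination of redexes by decreasing degree goes back to Turing and Prawitz. Def. 12 follows the pattern of Kolmogorov's negative translation. Our labels and coercions resemble the Hyland–Wadsworth labels and the finite projections of Scott's $D_\infty$. The higher-order counters of Appendix A.2 follow Jones [14], in the line of Statman [7] and Mairson [15].

The interaction between $A^\oplus$ and $A^\ominus$ resembles a debate in Coquand's game semantics [16]. Clairambault [17] and Aschieri [18] give tower bounds for such interactions. These are analogous to the cost of a single rank in Lem. 9.

## A. Technical Appendix

### A.1. Proof of Stratification (Lem. 4)

Take the congruence classes as types. A class is an arrow if it contains some $U\to V$. Its domain and codomain are well defined, because $U\to V\equiv U'\to V'$ implies $U\equiv U'$ and $V\equiv V'$ [4, Section 2].

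Let the rank of $\sigma$ be the number of classes reachable from it by zero or more $\mathrm{dom}$ and $\mathrm{cod}$ steps. This number is finite, since each reachable class contains a subexpression of a fixed representative of $\sigma$ or of some $F_i$. A step never raises the rank, and it preserves the rank exactly when it stays in a strongly connected component.

Consider a nonempty closed walk, and choose a shortest representative among its classes. This is not an arrow expression, since the next class would then have a shorter one. So its class contains some $X_i$. Unfolding $X_i$ along the walk gives a congruent type in which $X_i$ occurs, with polarity determined by the parity of the number of $\mathrm{dom}$ steps. By positivity, this number is even.

We may therefore define signs in each component by the parity of the $\mathrm{dom}$ steps from a chosen base point. ∎

### A.2. Proof of the Simulation of Counter Machines (Lem. 24)

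We work in the Boolean frame, with $z=\mathsf{in}_1*$ and $F(e)=\mathsf{in}_2*$. Let $m=m_d(K)$ and $N=\mathrm{tow}(m+1)$, so that $m\ge1$ and $N\ge\mathrm{tow}^{d+1}(K)>K$. By Lem. 22, we can iterate any negation-free operator on at most three classical types $m$ times within negation depth $d$. The term $t$ consists of three such loops and a final expression.

**Coercions.** Start with $p,q=\mathsf{up}^8(*)$ and iterate $\mathsf{up}^2$ on both. This gives $(2m+8)$-faithful coercions, which are used in every $\lfloor\cdot\rfloor$ below.

**A Large Numeral.** Start with $\lfloor\mathbf 2\rfloor$ and iterate $u\mapsto\lfloor u\,\mathbf 2\rfloor$. After $k$ steps, the object realizes the numeral $\mathrm{tow}(k+1)$ at type $(\sigma\to\sigma)\to\sigma\to\sigma$, for every $\sigma$ with $h(\sigma)+2+k<2m+8$. This follows by induction on $k$ from Lem. 20, using the IH at $\sigma\to\sigma$. The final object $I$ thus realizes the numeral $N$ over every $\sigma$ of height at most $m+5$.

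**Counters.** Let $\mathbb B=o\to o\to o$, with the two projections as truth values and the usual $\lambda$-terms for the Boolean connectives. Put $\tau_0=\mathbb B$ and $\tau_{k+1}=\tau_k\to\mathbb B$, so that $h(\tau_k)=k+2$.

Elements of $\tau_k$ *code* numbers below $N_k=\mathrm{tow}(k+1)$. At level $0$, false codes $0$ and true codes $1$. At level $k+1$, a function codes $i$ if it maps every code of each $j<N_k$ to bit $j$ of $i$.

We maintain three objects $(O,P,Z)$. After $k$ steps they realize, at level $k$:

- a code of $0$;
- a function that subtracts $1$ modulo $N_k$ on codes;
- a function that tests codes for zero.

Start with $(\lfloor\mathsf{false}\rfloor,\lfloor\mathsf{not}\rfloor,\lfloor\mathsf{not}\rfloor)$. For the step, abbreviate
$$Y_f=I\,\big(\lambda r\,j.\ Zj\ \mathsf{or}\ (\mathsf{not}(f(Pj))\ \mathsf{and}\ r(Pj))\big)\,(\lambda j.\,\mathsf{true}).$$
Let $f$ be a code at level $k+1$. By induction on $l$, the $l$-th iterate maps codes to truth values, and on a code of $j\le l$ it tells whether all bits of $f$ below position $j$ vanish. Since $N\ge N_k$, $Y_f$ does this for every position.

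Subtracting one flips a bit exactly when all lower bits vanish, and $PO$ codes the highest position. So the next triple is
$$O'=\lfloor\lambda j.\,\mathsf{false}\rfloor,\qquad P'=\lfloor\lambda fj.\ fj\ \mathsf{xor}\ Y_f\,j\rfloor,\qquad Z'=\lfloor\lambda f.\ \mathsf{not}(f(PO))\ \mathsf{and}\ Y_f(PO)\rfloor.$$
All types involved have height at most $k+5$, so Lem. 20 applies for $k<m$.

After $m$ steps we have arithmetic modulo $N$. The successor $S$ is obtained by complementing all bits, applying $P$, and complementing again. Write $\bar j$ for $S^jO$.

**The Machine.** Number the instructions of $\mathcal M$ from $0$, the initial one, and let
$$\Phi=\lambda r\,s\,u\,v.\ \mathsf{or}_i\ \big(Z(P^is)\ \mathsf{and}\ E_i\big).$$
The term $E_i$ depends on instruction $i$:

- for accepting it is $\mathsf{true}$, and for rejecting it is $\mathsf{false}$;
- for incrementing the first counter and going to $j$, it is $r\,\bar j\,(Su)\,v$;
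- for going to $j$ if the first counter is zero, and otherwise decrementing it and going to $l$, it is
$$(Zu\ \mathsf{and}\ r\,\bar j\,u\,v)\ \mathsf{or}\ (\mathsf{not}(Zu)\ \mathsf{and}\ r\,\bar l\,(Pu)\,v).$$

The second counter is treated symmetrically.

By induction on $k$, the function $\Phi^k(\lambda suv.\mathsf{false})$ tells, on codes of a configuration, whether the machine with counters modulo $N$ accepts from it in fewer than $k$ steps. The run of $\mathcal M$ halts in fewer than $N$ steps, so its counters never overflow. Therefore
$$M=I\ \Phi\ (\lambda suv.\,\mathsf{false})\ O\ O\ O\ \mathsf{zero}\ (\mathsf{succ}\ \mathsf{zero})$$
has value $0$ if $\mathcal M$ accepts, and value $1$ otherwise.

Here $I$ is used over $\tau_m\to\tau_m\to\tau_m\to\mathbb B$, which has height $m+5$, and all types have height at most $m+7$. By Lem. 20, $\mathsf{force}\lfloor M\rfloor\approx\mathsf{in}_1*$ if $\mathcal M$ accepts, and $\mathsf{force}\lfloor M\rfloor\approx\mathsf{in}_2*$ otherwise. We end $t$ with
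$$\delta\,(\mathsf{force}\lfloor M\rfloor)\,[\_.\,\mathsf{in}_1*]\,[\_.\,\mathsf{in}_2*],$$
which turns $\approx$ into $\simeq$.

The term $M$ has size polynomial in $K$, and expanding the abbreviations costs at most an exponential. Each use of the exact frame multiplies the size of types by a constant. So $t$, with its type annotations, is computable in time elementary in $K+d$. ∎
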